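\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[centering,textwidth=15cm,textheight=22cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{question}{Open Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Bond}{\textup{\textsc{Bond}}}
\newcommand{\Cone}{\textup{\textsc{Cone}}}
\newcommand{\prism}{\textit{Prism}}
\newcommand{\T}{^{\mathsf T}}
\newcommand{\hG}{\widehat{G}}
\newcommand{\hE}{\widehat{E}}

\title{On Linear Descriptions of Bond Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
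\maketitle

\begin{abstract}
A bond of a connected graph is a cut with two connected sides, and the incidence vectors of the bonds are the vertices of the bond polytope. Chimani, Juhnke-Kubitzke and Nover described this polytope by linear inequalities for the $(K_5-e)$-minor free graphs that are planar and $3$-connected. Kolman and Tiwary treated all $(K_5-e)$-minor free graphs, using additional variables.

We give a complete description in the original edge variables for every connected $(K_5-e)$-minor free graph. It is a closed formula if the graph is planar or edge-maximal, and in the latter case we determine exactly the facets. In general it is given by a rule that combines facets of the $3$-connected pieces, and we show that exponentially large coefficients are then unavoidable. The proofs rest on a composition theorem for strict $k$-sums with $k\le 3$ and on a correspondence between edge covers of $K_{3,3}$ and facets of its bond polytope. We also characterize the facet-defining inequalities $x_e\le 1$ for all $3$-connected graphs. This settles two of the three open problems of Chimani, Juhnke-Kubitzke and Nover.
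\end{abstract}

\section{Introduction}

The maximum bond problem asks for a heaviest cut of an edge-weighted graph among the cuts whose two sides induce connected subgraphs. In contrast to the maximum cut problem, it is NP-hard already on planar graphs, while it can be solved efficiently on graphs of bounded tree-width~\cite{Duarte}. It amounts to linear optimization over the \emph{bond polytope} $\Bond(G)$, whose vertices are the incidence vectors of these cuts.

For the cut polytope, a linear description is available for all $K_5$-minor free graphs, and descriptions can be composed along clique sums~\cite{Bar,BM}. Less is known for bonds. Chimani, Juhnke-Kubitzke and Nover~\cite{CJN} carried out a systematic study of $\Bond(G)$ and determined its facets for cycles and for the $3$-connected planar $(K_5-e)$-minor free graphs, that is, for wheels and the triangular prism. They asked whether descriptions of bond polytopes can be composed along clique sums as well \cite[Open Problem~3]{CJN}, with a description for all $(K_5-e)$-minor free graphs as the intended application.

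Three other works are close to this question. Borne, Fouilhoux, Grappe, Lacroix and Pesneau~\cite{BFGLP} described the bond polytopes of series-parallel graphs. Coullard and Pulleyblank~\cite{CP} composed the polytope of simple cycles along $3$-edge cuts and described it for Halin graphs; by planar duality, this concerns bonds of planar graphs glued along triangles. Recently, Kolman and Tiwary~\cite{KT} composed descriptions along $1$-sums and extended formulations along $2$-sums. They obtained an extended formulation of linear size for $(K_5-e)$-minor free graphs, and noted that the number of facets can be exponential.

In this paper we describe the bond polytopes of these graphs without additional variables.

\paragraph{Contribution and organization.}
Section~\ref{sec:prelim} fixes notation and collects the results we use. In Section~\ref{sec:sums} we show that a strict $k$-sum of graphs with $k\le3$ corresponds to a translated Minkowski sum of the polars of their bond polytopes. This answers \cite[Open Problem~3]{CJN} for $k\le 3$, and for $k\le2$ it gives exactly the facets.

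In Section~\ref{sec:K33} we treat $K_{3,3}$, the $3$-connected graph excluded in~\cite[Theorem~8.2]{CJN}. The non-homogeneous facets of its bond polytope correspond to the $214$ edge covers with at least five edges.

Section~\ref{sec:reduction} deals with $2$-sums in which the common edge is deleted. We give two ways to eliminate the variable of such an edge: a substitution of paths, which needs a sign condition, and a balancing rule, which applies to all graphs.

For the graphs under consideration, the sign condition can only fail because of facets $x_e\le 1$. In Section~\ref{sec:edges} we prove that in a $3$-connected graph this inequality defines a facet if and only if $e$ lies on no non-interleaved cycle. This answers \cite[Open Problem~2]{CJN}.

Our main result, Theorem~\ref{thm:main}, follows in Section~\ref{sec:main}. It describes $\Bond(G)$ for every connected $(K_5-e)$-minor free graph, and so removes both $3$-connectivity and planarity from the hypotheses of \cite[Theorem~8.2]{CJN}. We also obtain a closed formula for a class that contains all connected series-parallel graphs, all duals of Halin graphs and all $3$-trees.

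\paragraph{A note on explicitness.}
For planar and for edge-maximal $(K_5-e)$-minor free graphs our description is a closed formula. For arbitrary such graphs it is less explicit: each inequality is obtained by selecting facets of the pieces from known lists and solving one square linear system per piece. We do not have a closed formula in this case, and the list may be redundant. The polytopes are indeed more complicated there. Integer coefficients with right-hand sides $0$ and $2$ suffice precisely in the planar case (Corollary~\ref{cor:planar}), whereas non-planar graphs on $n$ nodes can require coefficients of size $2^{\Omega(n)}$ (Theorem~\ref{thm:large}).

\section{Preliminaries}\label{sec:prelim}

We use the terminology of~\cite{CJN}, and refer to~\cite{Sch} for standard facts on polyhedra.

\paragraph{Graphs.}
Graphs are simple, and those whose bond polytope we consider are connected and have at least one edge. We write $[k]=\{1,\dots,k\}$. For $G=(V,E)$ and $S\subseteq V$, the \emph{cut} $\delta(S)=\delta_G(S)$ consists of the edges with exactly one end in $S$. It is a \emph{bond} if $G[S]$ and $G-S$ are connected. As in~\cite{CJN}, the empty cut counts as a bond.

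We write $G=G_1\oplus_kG_2$ and call $G$ a \emph{strict $k$-sum} if $G=G_1\cup G_2$ and $G_1\cap G_2$ is a complete graph on $k$ nodes. A $3$-connected graph has at least four nodes. We use the standard fact that a $(k+1)$-connected minor of $G_1\oplus_kG_2$ is a minor of $G_1$ or of $G_2$. The triangular prism is denoted by $\prism$.

\begin{prop}[{\cite{Wag}, see \cite[Section~8]{CJN}}]\label{prop:wagner}
The $3$-connected $(K_5-e)$-minor free graphs are the wheels, $\prism$ and $K_{3,3}$.
\end{prop}

\paragraph{Bond Polytopes and Their Polars.}
For $F\subseteq E$ let $\chi^F\in\R^E$ be its incidence vector and let $x(F)=\sum_{e\in F}x_e$. In this notation we identify paths and cycles with their edge sets. Vectors indexed by the edges of a subgraph are extended by zeros where needed.

The convex hull and the conical hull of the incidence vectors of bonds are denoted by $\Bond(G)$ and $\Cone(G)$. Both are full-dimensional, and $\Cone(G)$ is the cut cone of $G$ \cite[Theorem~3.2]{CJN}.

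\begin{prop}[\cite{Sey,BM}]\label{prop:cone}
If $G$ is $K_5$-minor free, then $\Cone(G)$ is determined by
\begin{equation}\label{eq:cone}
\begin{aligned}
x_e&\ge0 &&\text{for each edge $e$,}\\
x_e-x(C\setminus\{e\})&\le 0 &&\text{for each induced cycle $C$ and each $e\in C$.}
\end{aligned}
\end{equation}
\end{prop}

The \emph{polar} of $\Bond(G)$ is the pointed polyhedron
\[
\Pi(G)=\{a\in\R^E: a(\delta)\le1\text{ for every bond }\delta\}.
\]
Let $A(G)$ be its set of vertices. A vector $a\in\Pi(G)$ is in $A(G)$ if and only if its \emph{tight} bonds, those with $a(\delta)=1$, span $\R^E$. Equivalently, $a\T x\le1$ defines a facet of $\Bond(G)$. Therefore
\begin{equation}\label{eq:basic}
\Bond(G)=\{x\in\Cone(G): a\T x\le1\text{ for all }a\in A(G)\}.
\end{equation}
By linear programming duality, the support function $\gamma_G(x)=\sup_{a\in\Pi(G)}a\T x$ satisfies
\begin{equation}\label{eq:gauge}
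\gamma_G(x)=\min\Big\{\sum_\delta\lambda_\delta:\ x=\sum_\delta\lambda_\delta\chi^\delta,\ \lambda\ge0\Big\},
\end{equation}
where $\delta$ ranges over the non-empty bonds and $\min\emptyset=\infty$.

A cycle $C$ is \emph{interleaved} if $G-E(C)$ contains two disjoint paths whose ends alternate along $C$. By \cite[Lemma~6.2]{CJN}, $C$ is non-interleaved if and only if every bond contains at most two of its edges. In $K_3$, in wheels and in $\prism$, the non-interleaved cycles are exactly the induced ones. Thus the description from~\cite{CJN} takes the following form.

\begin{prop}[{\cite[Theorem~8.2]{CJN}}]\label{prop:wheel}
If $H$ is $K_3$, a wheel or $\prism$, then
$A(H)=\{\frac12\chi^C: C\text{ is an induced cycle of }H\}$.
\end{prop}

Clearly, $A(K_2)=\{1\}$.

\section{Clique Sums}\label{sec:sums}

Throughout this section let $G=G_1\oplus_kG_2$ with $k\in[3]$, where $G_i=(V_i,E_i)$, and let $T=G_1\cap G_2$. We set
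\[
\kappa=\mathbf 0\ \text{ if }k=1,\qquad \kappa=\chi^{E(T)}\ \text{ if }k=2,\qquad \kappa=\tfrac12\chi^{E(T)}\ \text{ if }k=3.
\]
A cut $\delta$ has $\kappa(\delta)=1$ if it meets $E(T)$, and $\kappa(\delta)=0$ otherwise. We first list the bonds of $G$; for $k\le2$ compare \cite[Observation~5.1]{CJN}.

\begin{lem}\label{lem:bonds}
The bonds of $G$ that miss $E(T)$ are the bonds of $G_1$ and the bonds of $G_2$ that miss $E(T)$. The other bonds of $G$ are the sets $\delta_1\cup\delta_2$, where $\delta_i$ is a bond of $G_i$ and $\delta_1\cap E(T)=\delta_2\cap E(T)\neq\emptyset$.
\end{lem}

\begin{proof}
Since $T$ is complete, a node set $U$ meeting $T$ is connected in $G$ if and only if $U\cap V_i$ is connected in $G_i$ for both $i$. A connected set that misses $T$ lies in one $V_i\setminus V(T)$. A cut missing $E(T)$ has one side that contains $T$ and one that misses it, while both sides of any other cut meet $T$. This gives the two claims.
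\end{proof}

The next proof pairs up solutions that agree on the common clique. This is the usual method for composing polytopes, see~\cite{Bar,CP,KT}. The case $k=1$ is due to Kolman and Tiwary~\cite{KT}, and for planar graphs the case $k=3$ corresponds to the composition of Coullard and Pulleyblank~\cite{CP}.

\begin{thm}[Strict clique sums]\label{thm:sum}
We have $\Pi(G)=\Pi(G_1)+\Pi(G_2)-\kappa$. A vector $x$ lies in $\Bond(G)$ if and only if $x|_{E_i}\in\Cone(G_i)$ for $i\in[2]$ and
\begin{equation}\label{eq:sum}
(a^1+a^2-\kappa)\T x\le1\qquad\text{for all }a^1\in A(G_1),\ a^2\in A(G_2).
\end{equation}
If $k\le2$, the inequalities \eqref{eq:sum} define pairwise distinct facets.
\end{thm}

\begin{proof}
Write $x^i=x|_{E_i}$. We claim that
\begin{equation}\label{eq:gaugesum}
\gamma_G(x)=\gamma_{G_1}(x^1)+\gamma_{G_2}(x^2)-\kappa\T x\qquad\text{for all }x\in\R^{E(G)}.
\end{equation}
Take a decomposition of $x$ as in \eqref{eq:gauge} and restrict it to $G_1$ and to $G_2$. By Lemma~\ref{lem:bonds}, a bond contributes to both restrictions if it meets $E(T)$, and to one of them otherwise. The bonds meeting $E(T)$ have total weight $\kappa\T x$. This proves ``$\ge$''.

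For ``$\le$'' we may assume that $x^1$ and $x^2$ have optimal decompositions $\lambda^1$ and $\lambda^2$. For a non-empty cut $\tau$ of $T$, let $w_i(\tau)$ be the total weight in $\lambda^i$ of the bonds $\delta$ with $\delta\cap E(T)=\tau$. Then $\sum_\tau w_i(\tau)\chi^\tau=x|_{E(T)}$. As $k\le3$, the vectors $\chi^\tau$ are linearly independent. Hence $w_1=w_2=:w$, and $\sum_\tau w(\tau)=\kappa\T x$.

Keep the weights of the bonds that miss $E(T)$. Whenever $\delta_1$ and $\delta_2$ meet $E(T)$ in the same non-empty cut $\tau$ with $w(\tau)>0$, give the bond $\delta_1\cup\delta_2$ the weight $\lambda^1_{\delta_1}\lambda^2_{\delta_2}/w(\tau)$. This is a decomposition of $x$ whose total weight is the right-hand side of \eqref{eq:gaugesum}, and the claim follows.

By \eqref{eq:gaugesum}, the polyhedra $\Pi(G)$ and $\Pi(G_1)+\Pi(G_2)-\kappa$ have the same support function, so they are equal. Also by \eqref{eq:gaugesum}, $x\in\Cone(G)$ if and only if $x^i\in\Cone(G_i)$ for both $i$. Every vertex of a Minkowski sum is a sum of vertices, so \eqref{eq:basic} gives the description.

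Finally let $k\le2$ and $a^i\in A(G_i)$. Choose $x^i$ in the interior of the normal cone of $\Pi(G_i)$ at $a^i$. This cone is full-dimensional and generated by incidence vectors, so all entries of $x^i$ are positive. After scaling, $x^1$ and $x^2$ agree on $E(T)$, which has at most one edge. They are then the restrictions of a vector $x$, and $(a^1,a^2)$ is the only pair in $\Pi(G_1)\times\Pi(G_2)$ whose sum maximizes the inner product with $x$. Thus $a^1+a^2-\kappa$ is a vertex of $\Pi(G)$, and it arises from no other pair.
\end{proof}

\begin{ex}
The graph $K_5-e$ is a strict $3$-sum of two copies of $K_4$ along a triangle $T$. Its bond polytope is therefore determined by \eqref{eq:cone} and the inequalities $x(C_1)+x(C_2)-x(T)\le2$, where $C_i$ is a triangle of the $i$-th copy. The facet exhibited in \cite[Example~8.3]{CJN} is one of these.\hfill$\blacktriangleleft$
\end{ex}

\section{The Bond Polytope of $\boldsymbol{K_{3,3}}$}\label{sec:K33}

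In this section $E=E(K_{3,3})$. For $e\in E$ let $Q_e$ be the $4$-cycle formed by the edges that share no node with $e$. An \emph{edge cover} is a set of edges meeting every node.

\begin{thm}\label{thm:K33}
The non-homogeneous facets of $\Bond(K_{3,3})$ are in bijection with the edge covers $F\subseteq E$ with $|F|\ge5$. The facet corresponding to $F$ is defined by
\begin{equation}\label{eq:K33}
\sum_{e\in E}\big(|F\cap Q_e|-2\big)\,x_e\le 2|F|-8.
\end{equation}
\end{thm}

\begin{proof}
The facet-defining inequalities are the extreme rays of the cone $\Lambda$ of all pairs $(a,b)\in\R^E\times\R$ with $a(\delta)\le b$ for every bond $\delta$. We change coordinates by the linear map $(p,\tau)\mapsto(a,b)$ on $\R^E\times\R$ given by
\[
a_e=p(Q_e)-2\tau,\qquad b=2p(E)-8\tau.
\]
A non-empty bond has a side that is a node, an edge or a path on three nodes. The bonds of the last kind are the sets $Q_{uv}\cup\{uv\}=E\setminus\delta(\{u,v\})$ with $uv\in E$. We claim that the slacks of the bonds are as follows.
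\[
\begin{array}{c|c|c|c|c}
\delta&\emptyset&\delta(v)&\delta(\{u,v\})&Q_{uv}\cup\{uv\}\\ \hline
b-a(\delta)&2(p(E)-4\tau)&2(p(\delta(v))-\tau)&2p_{uv}&2(\tau-p_{uv})
\end{array}
\]
The first entry is the definition of $b$. An edge not incident with $v$ is disjoint from exactly two edges at $v$. Hence $a(\delta(v))=2p(E)-2p(\delta(v))-6\tau$, which gives the second entry. The third follows from
\begin{align*}
a(\delta(\{u,v\}))&=a(\delta(u))+a(\delta(v))-2a_{uv},\\
p(Q_{uv})&=p(E)-p(\delta(u))-p(\delta(v))+p_{uv}.
\end{align*}
Since $a(E)=4p(E)-18\tau$, the last two entries add up to $2b-a(E)=2\tau$. This proves the claim.

The slacks determine $(p,\tau)$, so our map is bijective. It identifies $\Lambda$ with the cone over $R\times\{1\}$, where
\[
R=\{p\in[0,1]^E:\ p(\delta(v))\ge1\text{ for all nodes }v,\ \ p(E)\ge4\}.
\]
The extreme rays with $b>0$ correspond to the vertices of $R$ with $p(E)>4$. These are the vertices with $p(E)>4$ of the polytope obtained by dropping the last constraint. The incidence matrix of a bipartite graph is totally unimodular, so the vertices of that polytope are exactly the incidence vectors of edge covers. Substituting $(p,\tau)=(\chi^F,1)$ gives \eqref{eq:K33}.
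\end{proof}

There are $90$, $78$, $36$, $9$ and $1$ edge covers with $5,\dots,9$ edges, so $|A(K_{3,3})|=214$.

\begin{ex}\label{ex:K33}
Let $e$ and $f$ be adjacent edges. The edge covers $E$, $Q_e\cup\{e\}$ and $Q_e\cup\{e,f\}$ yield the facet-defining inequalities $x(E)\le5$, $x_e\le1$ and $2x_e+x(Q_f)\le4$, respectively.\hfill$\blacktriangleleft$
\end{ex}

\begin{cor}\label{cor:half}
If $a\in A(K_{3,3})$ and $a_e>\frac12$, then $a=\chi^{\{e\}}$.
\end{cor}

\begin{proof}
For the corresponding edge cover $F$ we have $|F\cap Q_e|-2>|F|-4$, that is, $|F\setminus Q_e|\le1$. As $|F|\ge5$ and $F$ covers both ends of $e$, this forces $F=Q_e\cup\{e\}$.
\end{proof}

\section{Reduction to $\boldsymbol 3$-Connected Pieces}\label{sec:reduction}

Theorem~\ref{thm:sum} does not apply at a separator consisting of two non-adjacent nodes. We therefore insert the missing edges first and eliminate their variables afterwards.

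\begin{defi}
Two non-adjacent nodes $u,v$ form a \emph{splitting pair} of $G=(V,E)$ if at least two components of $G-\{u,v\}$ are adjacent to both $u$ and $v$. A \emph{completion} $\hG=(V,\hE)$ of $G$ is obtained by joining a splitting pair of the current graph by an edge as long as there is one. The edges in $D=\hE\setminus E$ are \emph{virtual}.
\end{defi}

This is a variant of the classical decomposition into $3$-connected components. We need the following properties.

\begin{lem}\label{lem:completion}
Let $\hG$ be a completion of $G$.
\begin{enumerate}[(i)]
\item For $S\subseteq V$, the cut $\delta_G(S)$ is a bond if and only if $\delta_{\hG}(S)$ is a bond.
\item Every $3$-connected minor of $\hG$ is a minor of $G$.
\item Every block of $\hG$ is $K_2$ or is built by strict $2$-sums from triangles and $3$-connected graphs. We call these summands and the blocks $K_2$ the \emph{pieces}.
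\item Every virtual edge lies in at least two pieces, none of which is $K_2$.
\end{enumerate}
\end{lem}

\begin{proof}
For (i) and (ii) it suffices to consider the addition of one edge $uv$. Let $K$ and $K'$ be components of $G-\{u,v\}$ adjacent to both $u$ and $v$. Adding $uv$ can only affect the connectivity of a side containing $u$ and $v$. If the other side is connected, it misses $K$ or $K'$. Then $u$ and $v$ are joined within their side already in $G$, which proves (i). Next, write $G+uv$ as a strict $2$-sum along $uv$ with $K$ and $K'$ in different summands. Each summand is a minor of $G$, since a $u$--$v$ path through the other one can be contracted to an edge. This proves (ii).

In a block of $\hG$, every separator of size two is an edge, as it would otherwise be a splitting pair. Splitting along such an edge gives two $2$-connected graphs with the same property, and (iii) follows by induction.

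For (iv), let $uv$ be virtual. Once $uv$ has been added, two nodes separated by $\{u,v\}$ cannot form a splitting pair, since all paths between them meet the clique $\{u,v\}$. Hence $\{u,v\}$ separates the block of $\hG$ that contains $uv$; in particular, this block is not $K_2$. Suppose $uv$ lies in just one piece $H$. Then the block is built from $H$ by attaching pieces along edges other than $uv$, and each of these pieces contains at most one of $u,v$. Thus the deletion of $u$ and $v$ leaves a connected graph at every step, a contradiction.
\end{proof}

From now on $H_1,\dots,H_\ell$ are the pieces of a fixed completion, and $m_e$ is the number of pieces containing $e\in\hE$. Given vectors $a^i\in\R^{E(H_i)}$, their \emph{combination} is the vector $c\in\R^{\hE}$ with
\begin{equation}\label{eq:comb}
c_e=\sum_{i:\,e\in E(H_i)}a^i_e-(m_e-1)=1-\sum_{i:\,e\in E(H_i)}(1-a^i_e).
\end{equation}
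Exactly $m_e-1$ of the $2$-sums are taken along $e$. So repeated use of Theorem~\ref{thm:sum} gives:

\begin{cor}\label{cor:comb}
The elements of $\Pi(\hG)$ are the combinations of vectors $a^i\in\Pi(H_i)$. Taking combinations is a bijection from $A(H_1)\times\dots\times A(H_\ell)$ to $A(\hG)$.
\end{cor}

Our first way back from $\hG$ to $G$ replaces virtual edges by paths. A \emph{routing} assigns to every $e\in\hE$ a path $P_e$ in $G$ between the ends of $e$, with $P_e=\{e\}$ for $e\in E$.

\begin{thm}[Substituting paths]\label{thm:paths}
Let $G$ be $K_5$-minor free and let $A(\hG)\subseteq\mathcal C\subseteq\Pi(\hG)$. Assume that $c_e\le0$ for all $c\in\mathcal C$ and $e\in D$. Then $\Bond(G)$ is determined by \eqref{eq:cone} and
\begin{equation}\label{eq:paths}
\sum_{e\in\hE}c_e\,x(P_e)\le1\qquad\text{for each $c\in\mathcal C$ and each routing $(P_e)_{e\in\hE}$.}
\end{equation}
\end{thm}

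\begin{proof}
Let $x$ be the incidence vector of a bond $\delta_G(S)$, and let $y$ be that of $\delta_{\hG}(S)$. We have $y_e\le x(P_e)$ for $e\in D$ and $y_e=x(P_e)$ for $e\in E$. By the sign condition, the left-hand side of \eqref{eq:paths} is at most $c\T y$, and $c\T y\le1$ by Lemma~\ref{lem:completion}(i). So the inequalities are valid.

Conversely, let $x$ satisfy \eqref{eq:cone} and \eqref{eq:paths}. Then $x\in\Cone(G)$ by Proposition~\ref{prop:cone}. In particular, with respect to the lengths $x$, every edge of $G$ is a shortest path between its ends. Choose a routing consisting of shortest paths and set $y_e=x(P_e)$ for $e\in\hE$. Distances obey the triangle inequality, so $y$ satisfies \eqref{eq:cone} for $\hG$. By Lemma~\ref{lem:completion}(ii), $\hG$ is $K_5$-minor free, and thus $y\in\Cone(\hG)$. Now \eqref{eq:paths} and \eqref{eq:basic} give $y\in\Bond(\hG)$. By Lemma~\ref{lem:completion}(i), $x=y|_E\in\Bond(G)$.
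\end{proof}

Without the sign condition, several non-homogeneous facets of one piece may have to be mixed. We show that each virtual edge can still be cancelled within a single piece, using at most one further facet of that piece. Let $\mathcal F_i$ index the facets of $\Bond(H_i)$. We write the facet $\varphi\in\mathcal F_i$ as $(a^\varphi)\T x\le b^\varphi$ with $b^\varphi\in\{0,1\}$, so that
\begin{equation}\label{eq:farkas}
\Pi(H_i)=\Big\{\sum_{\varphi\in\mathcal F_i}\mu_\varphi a^\varphi:\ \mu\ge0,\ \sum_{\varphi\in\mathcal F_i}\mu_\varphi b^\varphi=1\Big\}.
\end{equation}

\begin{defi}\label{def:scheme}
A \emph{scheme} consists of pairwise disjoint sets $I_i\subseteq D\cap E(H_i)$ and of sets $\Phi_i\subseteq\mathcal F_i$ with $|\Phi_i|=|I_i|+1$, for $i\in[\ell]$, such that for each $i$ the vectors $(b^\varphi,a^\varphi|_{I_i})$, $\varphi\in\Phi_i$, are linearly independent. It determines vectors $a^i=\sum_{\varphi\in\Phi_i}\mu_\varphi a^\varphi$ through
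\begin{equation}\label{eq:scheme}
\sum_{\varphi\in\Phi_i}\mu_\varphi b^\varphi=1,\qquad
a^i_e=\sum_{j\ne i:\ e\in E(H_j)}(1-a^j_e)\quad\text{for }e\in I_i.
\end{equation}
Their combination $c$ vanishes on $I_1\cup\dots\cup I_\ell$. If it vanishes on all of $D$ and $\mu\ge0$, we call $\sum_{e\in E}c_ex_e\le1$ a \emph{balanced inequality}.
\end{defi}

The equations \eqref{eq:scheme} have a unique solution, which is found one piece at a time. Indeed, the bipartite incidence graph of pieces and edges of $\hG$ is a forest. Direct the link between $e$ and $H_i$ towards $H_i$ if $e\in I_i$, and towards $e$ otherwise, and treat the pieces in a topological order. When $H_i$ is reached, the right-hand sides in \eqref{eq:scheme} are known, and the system for $H_i$ is square and nonsingular.

\begin{thm}[Balancing]\label{thm:balanced}
For every connected graph $G$, the polytope $\Bond(G)$ consists of the points of $\Cone(G)$ that satisfy all balanced inequalities.
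\end{thm}

\begin{proof}
By Lemma~\ref{lem:completion}(i), we have $\Pi(G)=\{c|_E: c\in\Pi(\hG),\ c|_D=\mathbf 0\}$. By Corollary~\ref{cor:comb} and \eqref{eq:farkas}, $\Pi(G)$ is thus an affine image of the pointed polyhedron $M$ of all $\mu\ge0$ with
\[
\sum_{\varphi\in\mathcal F_i}\mu_\varphi b^\varphi=1\quad(i\in[\ell]),\qquad
\sum_{i=1}^\ell\sum_{\varphi\in\mathcal F_i}\mu_\varphi a^\varphi_e=m_e-1\quad(e\in D).
\]
In particular, balanced inequalities are valid.

Let $c\in A(G)$. Its preimage is a non-empty face of $M$ and hence contains a vertex $\mu$. Let $\Phi_i=\{\varphi\in\mathcal F_i:\mu_\varphi>0\}$. The columns of the above system indexed by $\Phi_1\cup\dots\cup\Phi_\ell$ are linearly independent. On these columns, the rows indexed by $[\ell]$ are non-zero and have disjoint supports. We can therefore add rows indexed by virtual edges to obtain a nonsingular square matrix $N$.

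Expand $\det N$ along the column blocks $\Phi_1,\dots,\Phi_\ell$ by Laplace's formula. Some term is non-zero, so the rows have a partition $R_1,\dots,R_\ell$ for which every submatrix $N[R_i,\Phi_i]$ is square and nonsingular. Row $i$ is zero outside $\Phi_i$, and row $e$ is zero on $\Phi_i$ unless $e\in E(H_i)$. Hence $R_i=\{i\}\cup I_i$ with $I_i\subseteq D\cap E(H_i)$. The sets $I_i$ and $\Phi_i$ form a scheme, and $\mu$ solves \eqref{eq:scheme}. So $c\T x\le1$ is balanced, and \eqref{eq:basic} completes the proof.
\end{proof}

\section{Edge Inequalities}\label{sec:edges}

Among the $3$-connected graphs of Proposition~\ref{prop:wagner}, the only vectors in $A(H)$ with an entry above $\frac12$ come from the facets $x_e\le1$ of $\Bond(K_{3,3})$. We now determine when such a facet occurs in an arbitrary $3$-connected graph. It is shown in \cite[Section~7]{CJN} that $e$ must not lie on a non-interleaved cycle. We prove that this condition is also sufficient.

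Fix a $3$-connected graph $G=(V,E)$ and an edge $e=st$. A \emph{shore} is a set $S$ with $s\in S$ and $t\notin S$ for which $\delta(S)$ is a bond. An \emph{$st$-order} is a linear order of $V$ whose non-empty proper initial segments are shores. Such orders are known as $st$-numberings, and statements like (i) and (ii) below belong to the theory of bipolar orientations; see de Fraysseix, Ossona de Mendez and Rosenstiehl~\cite{FOR}. We include a proof of what we need.

\begin{lem}\label{lem:orders}
The following hold.
\begin{enumerate}[(i)]
\item Every shore is an initial segment of an $st$-order.
\item Any two $st$-orders are linked by a sequence of $st$-orders in which each step swaps two consecutive nodes.
\item Let $v\notin\{s,t\}$. Some shore avoids $v$ and contains all but one of its neighbors. Some shore contains $v$ and exactly one of its neighbors.
\end{enumerate}
\end{lem}

\begin{proof}
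Let $S$ be a shore and $U=V\setminus S$. Call $z\in U$ \emph{addable} if $S\cup\{z\}$ is a shore. For $Z\subseteq U$, let $L(Z)$ be the set of nodes in $U\setminus Z$ that have no path to $t$ in $G[U]-Z$. In particular, $L(t)=U\setminus\{t\}$. We first show:
\begin{equation}\label{eq:addable}
\text{if $z\in U\setminus\{t\}$ has a neighbor in $S$, then $\{z\}\cup L(z)$ contains an addable node.}
\end{equation}
If $L(z)=\emptyset$, then $z$ is addable. Otherwise some $z'\in L(z)$ has a neighbor in $S$, because $G-z$ is connected. As $U\setminus L(z)$ is connected, $L(z')\subseteq L(z)\setminus\{z'\}$, and \eqref{eq:addable} follows by induction.

(i) If $U\ne\{t\}$, then a node $z$ as in \eqref{eq:addable} exists, since $G-t$ is connected. So $S$ can be grown to $V\setminus\{t\}$ one node at a time. By symmetry, it can be shrunk to $\{s\}$.

(ii) We use downward induction on the length of a common prefix of the two orders. Fix a prefix with node set $S$. For addable nodes $v,w$, write $v\sim w$ if the orders continuing this prefix with $v$ are linked to those continuing it with $w$. By (i) and the induction hypothesis, this is an equivalence relation. We prove $v\sim w$ for $v\neq w$ by a second induction on the size of $L=L(\{v,w\})$.

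If $L=\emptyset$, then $S\cup\{v,w\}$ is a shore. So there are $st$-orders that continue with $v,w$ and with $w,v$ and agree otherwise.

Let $L\ne\emptyset$, and let $R=U\setminus(L\cup\{v,w\})$ be the component of $t$ in $G[U]-\{v,w\}$. Since $G[U]-w$ and $G[U]-v$ are connected, both $v$ and $w$ have a neighbor in $R$. Hence $L(z)\subseteq L$ for all $z\in L$. By $3$-connectivity some node of $L$ has a neighbor in $S$, so \eqref{eq:addable} gives an addable node $z\in L$. As $R\cup\{w\}$ and $R\cup\{v\}$ are connected, both $L(\{v,z\})$ and $L(\{z,w\})$ lie in $L\setminus\{z\}$. Thus $v\sim z\sim w$.

(iii) Let $S$ be a maximal shore avoiding $v$. Then $v$ is the only addable node. Fix a path from $v$ to $t$ in $G[U]$, and let $r$ be its first node with $v\in L(r)$. Suppose that some $z\in L(r)\setminus\{v\}$ has a neighbor in $S$. By \eqref{eq:addable} we get $v\in L(z)$. So $z$ lies on the path, and it comes after $r$, which contradicts $z\in L(r)$. Hence $\{v,r\}$ separates $L(r)\setminus\{v\}$ from $s$, and $3$-connectivity yields $L(r)=\{v\}$. Thus $r$ is the only neighbor of $v$ outside $S$. The second statement follows by exchanging $s$ and $t$.
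\end{proof}

For an edge $uv\ne e$, call the arc $(u,v)$ \emph{forced} if $u$ precedes $v$ in every $st$-order. By Lemma~\ref{lem:orders}(i), this means that every shore containing $v$ contains $u$.

\begin{lem}\label{lem:forced}
Let $P$ be a path from $s$ to $t$ in $G-e$. All arcs of $P$, directed from $s$ to $t$, are forced if and only if the cycle $C=P\cup\{e\}$ is non-interleaved.
\end{lem}

\begin{proof}
If $C$ is non-interleaved, every bond containing $e$ has exactly one edge in $P$. So every shore meets $P$ in an initial segment, and the arcs are forced.

Otherwise some bond $\delta(X)$ cuts $C$ into at least four segments, lying alternately in $X$ and in $V\setminus X$. Take a shortest path in $G[X]$ between two different segments. Deleting its ends splits $C$ into two parts, each meeting $V\setminus X$. Take a shortest path in $G-X$ between these parts. The two paths are disjoint and meet $C$ only in their ends, and these ends alternate.

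Name the ends $v_1,\dots,v_4$ in their order along $P$. The path between $v_1$ and $v_3$, together with the part of $P$ from $s$ to $v_1$, is connected. So is the path between $v_2$ and $v_4$, together with the part of $P$ from $v_4$ to $t$. These two subgraphs are disjoint, and we can grow them to a partition of $V$ into two connected sets. This gives a shore containing $v_3$ but not $v_2$, so some arc of $P$ is not forced.
\end{proof}

\begin{thm}\label{thm:edge}
Let $G=(V,E)$ be $3$-connected and let $e\in E$ lie on exactly $\nu$ non-interleaved cycles. Then the face $\Bond(G)\cap\{x_e=1\}$ has dimension $|E|-1-\nu$. In particular, $x_e\le1$ defines a facet if and only if $\nu=0$.
\end{thm}

\begin{proof}
The affine hull of the face avoids the origin. So it suffices to show that
\[
W=\{a\in\R^E: a(\delta(S))=0\text{ for every shore }S\}
\]
has dimension $\nu$. Let $a\in W$ and $v\notin\{s,t\}$. Comparing two consecutive initial segments of an $st$-order gives
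\begin{equation}\label{eq:flow}
\sum_{uv\in E:\ u\text{ before }v}a_{uv}=\sum_{uv\in E:\ u\text{ after }v}a_{uv}.
\end{equation}
Suppose that an edge $uv\ne e$ is forced in neither direction. Then $u,v\notin\{s,t\}$, and by Lemma~\ref{lem:orders}(ii) there are two $st$-orders that differ only by a swap of the consecutive nodes $u$ and $v$. Subtracting their equations \eqref{eq:flow} yields $a_{uv}=0$.

The forced arcs form an acyclic digraph in which no arc enters $s$ or leaves $t$. By Lemma~\ref{lem:orders}(iii), every other node has at most one entering and at most one leaving arc. So the maximal directed paths partition the forced arcs. By \eqref{eq:flow}, $a$ is constant on each of these paths, and it is zero there unless the path leads from $s$ to $t$. Finally, $a_e$ is determined by $a(\delta(s))=0$.

Hence $a$ is a linear combination of the vectors $\chi^P-\chi^{\{e\}}$, where $P$ is a directed $s$--$t$ path of forced arcs. These vectors lie in $W$, and they are linearly independent because the paths are edge-disjoint. By Lemma~\ref{lem:forced} there are $\nu$ of them.
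\end{proof}

\section{$\boldsymbol{(K_5-e)}$-Minor Free Graphs}\label{sec:main}

Let $G$ be $(K_5-e)$-minor free. By Lemma~\ref{lem:completion} and Proposition~\ref{prop:wagner}, each piece $H$ appears in the following table. The homogeneous facets of $\Bond(H)$ are among \eqref{eq:cone}, and the others are given by Proposition~\ref{prop:wheel} and Theorem~\ref{thm:K33}.
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{l|l}
H&\text{elements of }A(H)\\ \hline
K_2&1\\
K_3,\text{ wheel},\ \prism&\frac12\chi^C\text{ for an induced cycle }C\\
K_{3,3}&\big(\frac{|F\cap Q_e|-2}{2|F|-8}\big)_{e\in E(H)}\text{ for an edge cover $F$ with }|F|\ge5
\end{array}
\]

\begin{thm}\label{thm:main}
Let $G$ be a connected $(K_5-e)$-minor free graph on $n$ nodes, and let $H_1,\dots,H_\ell$ be the pieces of a completion of $G$.
\begin{enumerate}[(i)]
\item $\Bond(G)$ is determined by \eqref{eq:cone} and the balanced inequalities formed from the facets listed above. There are $2^{\mathcal O(n)}$ balanced inequalities.
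\item Assume that every virtual edge lies in at least two pieces other than $K_{3,3}$. This holds whenever $G$ is planar. Then $\Bond(G)$ is determined by \eqref{eq:cone} and
\begin{equation}\label{eq:main}
\sum_{e\in\hE}\Big(1-\sum_{i:\,e\in E(H_i)}(1-a^i_e)\Big)\,x(P_e)\le1
\end{equation}
for all choices of $a^i\in A(H_i)$, $i\in[\ell]$, and all routings $(P_e)_{e\in\hE}$.
\item Assume that there is no virtual edge. This holds whenever $G$ is edge-maximal $(K_5-e)$-minor free. Then \eqref{eq:main} lists every non-homogeneous facet of $\Bond(G)$ exactly once, and contains no other inequality.
\end{enumerate}
\end{thm}

\begin{proof}
The description in (i) follows from Theorem~\ref{thm:balanced} and Proposition~\ref{prop:cone}. When $\hG$ is assembled, every piece after the first brings at least one new node and reuses at most two. So the pieces have $\mathcal O(n)$ nodes in total. Each piece has linearly many edges, and its bond polytope has linearly many facets. Thus there are $2^{\mathcal O(n)}$ schemes.

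For (ii), let $e$ be virtual. Then $1-a^i_e\ge0$ for all pieces containing $e$, by the table and Corollary~\ref{cor:half}. For at least two of them $1-a^i_e\ge\frac12$. Hence the coefficient of $x(P_e)$ in \eqref{eq:main} is non-positive. By Corollary~\ref{cor:comb}, Theorem~\ref{thm:paths} applies with $\mathcal C=A(\hG)$ and gives the description. A planar graph satisfies the assumption by parts (ii) and (iv) of Lemma~\ref{lem:completion}.

In (iii) we have $G=\hG$, so the statement is Corollary~\ref{cor:comb}. An edge-maximal graph equals its completion by Lemma~\ref{lem:completion}(ii).
\end{proof}

In the planar case, \eqref{eq:main} can be stated in terms of cycles and paths only. Select one induced cycle in every piece other than $K_2$, and let $n_e$ be the number of selected cycles through $e$. For a bridge $e$ set $n_e=2$.

\begin{cor}\label{cor:planar}
Let $G$ be connected and $(K_5-e)$-minor free. If $G$ is planar, then $\Bond(G)$ is determined by \eqref{eq:cone} and
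\[
\sum_{e\in\hE}(n_e-2m_e+2)\,x(P_e)\le2
\]
for all selections of cycles and all routings. If $G$ is not planar, then $\Bond(G)$ has no description with integer coefficients and right-hand sides in $\{0,2\}$.
\end{cor}

\begin{proof}
The displayed inequality is \eqref{eq:main} multiplied by two. A non-planar $G$ has a $K_{3,3}$-minor. So $V$ can be partitioned into six connected parts whose contraction gives a simple graph containing $K_{3,3}$. By Proposition~\ref{prop:wagner}, this graph is $K_{3,3}$.

For $y\in\R^{E(K_{3,3})}$, let $\iota(y)\in\R^E$ be zero inside the parts and copy the entries of $y$ to the edges between them. The bonds of $G$ with no edge inside a part correspond to the bonds of $K_{3,3}$. Hence $y\in\Bond(K_{3,3})$ if and only if $\iota(y)\in\Bond(G)$. A description of the stated kind would thus yield one for $\Bond(K_{3,3})$. This is impossible, as $y(E(K_{3,3}))\le5$ defines a facet by Example~\ref{ex:K33}.
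\end{proof}

In fact, no bounded set of right-hand sides suffices without planarity. The next construction uses, in each copy of $K_{3,3}$, a mixture of two non-homogeneous facets as in Definition~\ref{def:scheme}.

\begin{thm}\label{thm:large}
For every $j\ge0$ there are a $2$-connected $(K_5-e)$-minor free graph $G_j$ on $4j+3$ nodes and a vector in $A(G_j)$ having both $\frac12$ and $2^{-j-1}$ as entries. Thus every integer description of $\Bond(G_j)$ has a coefficient of at least $2^j$.
\end{thm}

\begin{proof}
Start with $G_0=K_3$ and the vector with all entries $\frac12$. Suppose that $a\in A(G_j)$ has an entry $a_e=\alpha=2^{-j-1}$. Let $G_{j+1}$ arise from the strict $2$-sum of $G_j$ and $K=K_{3,3}$ along $e$ by deleting $e$. This graph is $2$-connected and $(K_5-e)$-minor free, and the ends of $e$ form a splitting pair. As in Lemma~\ref{lem:completion}(i), its bonds are those of the strict sum with $e$ removed.

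Let $f$ be an edge of $K$ adjacent to $e$. By Example~\ref{ex:K33} and $0<\alpha\le\frac12$, the vector
\[
q=(1-2\alpha)\chi^{\{e\}}+2\alpha\big(\tfrac12\chi^{\{e\}}+\tfrac14\chi^{Q_f}\big)
\]
lies in $\Pi(K)$. The vector $c=a+q-\chi^{\{e\}}=a-\alpha\chi^{\{e\}}+\frac\alpha2\chi^{Q_f}$ vanishes on $e$, so Theorem~\ref{thm:sum} gives $c\in\Pi(G_{j+1})$. It has entries $2^{-j-2}$, and the two remaining edges of $G_0$ keep the entry $\frac12$ throughout. It remains to show that the tight bonds of $c$ span $\R^{E(G_{j+1})}$.

Let $\mathcal B$ be the set of bonds of $K$ containing $e$ and exactly two edges of $Q_f$. These are the bonds tight for both edge covers $Q_e\cup\{e\}$ and $Q_e\cup\{e,f\}$. The covers agree on the eight edges $g\ne f$. So for each such $g$, the set $\mathcal B$ contains a bond whose slack in the proof of Theorem~\ref{thm:K33} is $2p_g$ or $2(\tau-p_g)$. These eight linear forms are independent, and hence so are the corresponding vectors $(\chi^\delta,1)$. As $\chi^\delta_e=1$ on $\mathcal B$, the vectors $\chi^\delta$, $\delta\in\mathcal B$, span the hyperplane $\{x(Q_f)=2x_e\}$ of $\R^{E(K)}$.

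Let $d\in\R^{E(G_{j+1})}$ vanish on all tight bonds of $c$. Since $a\in A(G_j)$, some tight bond of $a$ contains $e$. For every such bond $\delta'$ and every $\delta\in\mathcal B$, the bond $(\delta'\cup\delta)\setminus\{e\}$ is tight for $c$. Hence there is a number $\lambda$ with
\[
d(\delta\setminus\{e\})=\lambda=-d(\delta'\setminus\{e\})
\]
for all these $\delta$ and $\delta'$. The tight bonds of $a$ that avoid $e$ are tight for $c$ as well. So the vector on $E(G_j)$ that equals $\lambda$ on $e$ and $d$ elsewhere vanishes on all tight bonds of $a$. It is therefore zero, and in particular $\lambda=0$.

Now the vector on $E(K)$ that equals $0$ on $e$ and $d$ elsewhere vanishes on $\mathcal B$. It is thus a multiple of $\chi^{Q_f}-2\chi^{\{e\}}$, and so it is zero too. Hence $d=\mathbf 0$.
\end{proof}

Finally, the closed formula is not confined to $(K_5-e)$-minor free graphs. Let $\mathcal W$ be the class of graphs built from wheels and copies of $\prism$ by strict $3$-sums. It includes the duals of Halin graphs and all $3$-trees on at least four nodes, planar or not. For $H\in\mathcal W$, built from $r$ summands along triangles $T_1,\dots,T_{r-1}$, let $\mathcal C(H)$ be the set of vectors
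\[
\tfrac12\big(\chi^{C_1}+\dots+\chi^{C_r}-\chi^{T_1}-\dots-\chi^{T_{r-1}}\big),
\]
where $C_i$ is an induced cycle of the $i$-th summand. For $H\in\{K_2,K_3\}$ let $\mathcal C(H)=A(H)$.

\begin{cor}
If every piece of a completion of $G$ is in $\mathcal W\cup\{K_2,K_3\}$, then $\Bond(G)$ is determined by \eqref{eq:cone} and the inequalities \eqref{eq:main} with $a^i\in\mathcal C(H_i)$.
\end{cor}

\begin{proof}
Since $K_5$ is $4$-connected, $G$ is $K_5$-minor free. Theorem~\ref{thm:sum} gives $A(H)\subseteq\mathcal C(H)\subseteq\Pi(H)$ for $H\in\mathcal W$. By induction on $r$, all entries of the vectors in $\mathcal C(H)$ are at most $\frac12$, because on a gluing triangle they are at most $\frac12+\frac12-\frac12$. By \eqref{eq:comb} and Lemma~\ref{lem:completion}(iv), all combinations are non-positive on the virtual edges. Now apply Corollary~\ref{cor:comb} and Theorem~\ref{thm:paths}.
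\end{proof}

\section{Conclusion}

We have composed linear descriptions of bond polytopes along strict sums of order at most three and along separators of size two. Together with the facets of $\Bond(K_{3,3})$, this describes the bond polytope of every connected $(K_5-e)$-minor free graph in the edge variables. We have also computed the dimension of the faces defined by $x_e\le1$ in $3$-connected graphs. Of the problems posed in~\cite{CJN}, the characterization of the interleaved cycles that induce facets remains open.

In the presence of virtual edges, we have not removed the redundant inequalities from our descriptions.

\begin{question}
Which selections of cycles and routings in Corollary~\ref{cor:planar} define facets?
\end{question}

Deleting edges of the common triangle of a $3$-sum can destroy bonds, so the method of Section~\ref{sec:reduction} does not extend directly to separators of size three.

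\begin{question}
How can a linear description of $\Bond(G)$ be composed along a separator of three nodes that is not a triangle?
\end{question}

\end{document}
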